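\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\title{On sparse commensurated subgroups and the Greenberg--Shalom question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

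\begin{abstract}
The Greenberg--Shalom question asks whether a discrete Zariski dense subgroup of a simple Lie group $G$ with dense commensurator must be a lattice. We prove that the answer is negative as soon as $G$ contains one pair $A,B$, generating a dense subgroup, for which the nontrivial reduced words with a small proportion of letters $A^{\pm1}$ stay away from the identity. For $\PSL_2(\mathbb R)$ this is a weak form, with inverses allowed, of a property of elliptic--hyperbolic pairs considered by Bochi and Fayad. The proof constructs commensurated subgroups of the free group that consist entirely of such words. We also give a Diophantine condition that every counterexample in $\PSL_2(\mathbb R)$ must satisfy. We do not prove that a suitable pair exists, so the question itself is not settled here.
\end{abstract}

\section{Introduction}

Let $G$ be a connected noncompact simple Lie group with finite center. Margulis proved that a lattice in $G$ is arithmetic exactly when its commensurator is dense \cite{margulis}. The question of Greenberg \cite{greenberg} and Shalom is whether finite covolume can be removed from the hypotheses: \emph{is every discrete Zariski dense subgroup of $G$ with dense commensurator a lattice?}

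The answer is positive in several cases. Greenberg treated finitely generated Fuchsian groups, and Leininger--Long--Reid \cite{llr} and Mj \cite{mj} treated finitely generated Kleinian groups. After work of Koberda and Mj \cite{km}, the case of normal subgroups of lattices was done by Fisher, Mj and van Limbeek \cite{fmv}. Brody, Fisher, Mj and van Limbeek \cite{bfmv} call the general positive answer the \emph{Greenberg--Shalom hypothesis} and derive many consequences from it. In particular, it forces certain subgroups of $S$-arithmetic groups to have finite index. There the commensurated subgroup is supplied by arithmetic, as the group of integral points.

In this paper we show that the hypothesis constrains \emph{every} pair of elements generating a dense subgroup, including pairs with transcendental entries. We expect the constraint to fail for almost every elliptic--hyperbolic pair in $\PSL_2(\mathbb R)$, and its failure for a single pair would disprove the hypothesis. We have not been able to prove this last step. Our result is therefore a reduction of the question and falls short of an answer.

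Let $F=\langle a,b\rangle$ be the free group of rank two. For a reduced word $w$, let $|w|_a$ be the number of letters $a^{\pm1}$ in $w$, and let $|w|_b$ be the number of letters $b^{\pm1}$.

\begin{defn}
Let $\varepsilon>0$.
\begin{itemize}
\item An element $w\in F$ is \emph{$\varepsilon$-sparse} if $|w|_a\le\varepsilon|w|_b$.
\item A pair $(A,B)\in G^2$ is \emph{sparsely discrete} if there are $\varepsilon>0$ and a neighborhood $\mathcal U$ of $1$ such that $w(A,B)\notin\mathcal U$ for every $\varepsilon$-sparse $w\neq1$.
\end{itemize}
\end{defn}

\begin{thm}[Corollary \ref{cor_main}]\label{thm_main}
Suppose that $(A,B)$ is sparsely discrete and generates a dense subgroup of $G$. Then $B$ lies in a discrete Zariski dense subgroup of infinite covolume that is commensurated by $\langle A,B\rangle$. In particular, the Greenberg--Shalom hypothesis fails for $G$.
\end{thm}

The simplest case is that of
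$$
R_\phi=\begin{pmatrix}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi\end{pmatrix},\qquad H_\lambda=\diag(\lambda,\lambda^{-1}),\qquad \phi\notin\pi\mathbb Q,\quad\lambda>1.
$$
These generate a dense subgroup of $\PSL_2(\mathbb R)$, because the rotation group is a maximal subgroup. So the hypothesis implies that, for all such $\phi,\lambda$ and all $\varepsilon>0$, nontrivial $\varepsilon$-sparse words in $R_\phi,H_\lambda$ come arbitrarily close to the identity.

For words without inverses, Bochi and Fayad \cite{bf} asked whether products with a small proportion of elliptic factors grow exponentially for a set of pairs of positive measure. For almost every parameter, Fayad and Krikorian \cite{fk} proved exponential growth when a product of length $n$ has at most $n^\alpha$ elliptic factors, with $\alpha<1/2$. Avila and Roblin \cite{ar} allowed $o(n/(\log n\log\log n))$ such factors. Proposition \ref{generic} shows that the first result persists when inverses are allowed. We propose the following.

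\begin{coj}\label{conj}
For every $\lambda>1$ and almost every $\phi$, the pair $(R_\phi,H_\lambda)$ is sparsely discrete.
\end{coj}

Theorem \ref{thm_main} is deduced from an unconditional statement about the free group.

\begin{thm}[Theorem \ref{sparse}]\label{thm_free}
For every $\varepsilon>0$ there is a subgroup $\Gamma\subset F$ that contains $b$, is commensurated by $F$, and consists of $\varepsilon$-sparse elements.
\end{thm}

No nontrivial normal subgroup consists of sparse elements, as one sees by conjugating with powers of $a$.

Some Diophantine assumption in Theorem \ref{thm_main} is unavoidable. For $g\in\PSL_2(\mathbb R)$, put $d(g)=\min\|\pm g-I\|$.

\begin{thm}[Proposition \ref{dioph}]\label{thm_dioph}
Let $\Gamma$ be a non-elementary Fuchsian group, let $B\in\Gamma$, and let $A$ commensurate $\Gamma$. There is $c>0$ such that every $w\in F$ with $w(A,B)\ne1$ satisfies
$$
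d(w(A,B))\ge c^{\,1+|w|_a}.
$$
\end{thm}

The group in Theorem \ref{thm_free} is a vertex stabilizer for an action of $F$ on a regular tree. We build the action of $b$ one sphere at a time by random cyclic lifts. Random tree automorphisms were studied by Ab\'ert--Vir\'ag \cite{av} and Ab\'ert--Glasner \cite{ag}, and towers of lifts with spectral control by Bilu--Linial \cite{bl}. We borrow these ideas but need none of their results.

The difficulty is that $\varepsilon$ must not deteriorate as the radius grows, while a random lift may have no effect on a closed path that repeats its edges. We therefore restrict the random choices so that circuits far from the root have very small total weight at every vertex. The paths that repeat an edge in the top sphere then become negligible.

Section 2 contains the reduction to the free group and the proof of Theorem \ref{thm_dioph}. Section 3 defines the tower of graphs, and Section 4 gives the counting estimates in it. In Section 5 we choose the lifts, prove Theorems \ref{thm_free} and \ref{thm_main}, and give the evidence for Conjecture \ref{conj}.

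\section{Commensurators and sparse words}

For a subgroup $\Gamma$ of a group $L$, the \emph{commensurator} $\Comm_L(\Gamma)$ is the group of those $g\in L$ for which $\Gamma\cap g\Gamma g^{-1}$ has finite index in both $\Gamma$ and $g\Gamma g^{-1}$. We use two classical facts.
\begin{itemize}
\item A finitely generated subgroup of $F$ is a free factor of a subgroup of finite index \cite{hall}.
\item A lattice in $G$ is finitely generated; see \cite{gelander}.
\end{itemize}

\begin{prop}\label{reduction}
Let $\Gamma\neq1$ be a subgroup of infinite index in $F$ that is commensurated by $F$. Let $\rho:F\to G$ be a homomorphism with dense image, and suppose that $\rho(\Gamma\setminus\{1\})$ misses a neighborhood of $1$. Then $\rho(\Gamma)$ is discrete, Zariski dense, of infinite covolume, and commensurated by $\rho(F)$.
\end{prop}

\begin{proof}
By assumption $\rho$ is injective on $\Gamma$ and $\rho(\Gamma)$ is discrete. It is clearly commensurated by $\rho(F)$.

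The group $\Ad\rho(\Gamma)$ is infinite, so the Lie algebra of its Zariski closure is nonzero. This Lie algebra is unchanged when we pass to a subgroup of finite index. Hence it is normalized by $\rho(F)$, and by density it is an ideal. As $G$ is simple, $\rho(\Gamma)$ is Zariski dense.

If $\rho(\Gamma)$ were a lattice, then $\Gamma$ would be finitely generated. Some subgroup of finite index in $F$ would then be a free product $\Gamma*L$, with $L\neq1$ because $\Gamma$ has infinite index. For $1\ne g\in L$ we would have $\Gamma\cap g\Gamma g^{-1}=1$, which is impossible since $g$ commensurates the infinite group $\Gamma$.
\end{proof}

We turn to the necessary condition.

\begin{prop}\label{dioph}
Let $\Gamma\subset\PSL_2(\mathbb R)$ be discrete and non-elementary, let $B\in\Gamma$, and let $A$ commensurate $\Gamma$. There is $c>0$ such that, for all $w\in F$, either $w(A,B)=1$ or $d(w(A,B))\ge c^{\,1+|w|_a}$.
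\end{prop}

\begin{proof}
The index $[\Gamma:\Gamma\cap g\Gamma g^{-1}]$ equals $|\Gamma g\Gamma/\Gamma|$, so it is submultiplicative in $g$. Let $D$ bound it for $g=A^{\pm1}$. Put $g=w(A,B)$ and $k=|w|_a$. Then the index is at most $D^k$.

Fix a free subgroup $\Gamma_0\subset\Gamma$ with two free generators, and let $C>1$ bound their norms. Let $n$ be the least positive integer with $3^n>(4n+1)D^k$, so that $n=O(1+k)$. The ball of radius $n$ in $\Gamma_0$ has at least $3^n$ elements, and more than $4n+1$ of them lie in one coset of $\Gamma_0\cap g\Gamma g^{-1}$. This subgroup therefore contains more than $4n+1$ elements of length at most $2n$. A cyclic subgroup of $\Gamma_0$ contains at most $4n+1$ such elements. So two of them, say $\delta_1$ and $\delta_2$, do not commute.

The commutators $\delta_i^{-1}g^{-1}\delta_ig$ lie in $\Gamma$. If $d(g)\le1$, then
$$
d(\delta_i^{-1}g^{-1}\delta_ig)\le2\|\delta_i\|^2\,\|g\|\,d(g)\le4C^{4n}d(g).
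$$
Choose $0<\eta\le1$ with $d(\gamma)\ge\eta$ for all $1\ne\gamma\in\Gamma$. If $d(g)<\eta/(4C^{4n})$, then $g$ commutes with $\delta_1$ and $\delta_2$. Centralizers of nontrivial elements of $\PSL_2(\mathbb R)$ are abelian, so in that case $g=1$.
\end{proof}

\begin{rmk}
By Theorem \ref{thm_main} and Proposition \ref{dioph}, a sparsely discrete pair generating a dense subgroup of $\PSL_2(\mathbb R)$ is Diophantine in the sense of Gamburd, Jakobson and Sarnak \cite{gjs}. Thus Conjecture \ref{conj} contains an analogue for $\PSL_2(\mathbb R)$ of their problem on generic tuples in $\mathrm{SU}(2)$; see also \cite{kr}. This is the obstacle that we could not overcome.
\end{rmk}

If the finite index condition is imposed on only one finitely generated subgroup at a time, a theorem of Olshanskii gives an unconditional counterexample.

\begin{ex}
Let $L\subset\PSL_2(\mathbb Z)$ be a free subgroup of finite index. By \cite{olshanskii}, if $P,P'\subset L$ are finitely generated of infinite index, then $P$ together with some finite index subgroup of $P'$ generates a subgroup of infinite index. Apply this successively to a list of all finitely generated subgroups of infinite index, and let $\Gamma$ be the union of the resulting chain. Then $\Gamma$ contains a finite index subgroup of each group on the list. It has infinite index in $L$, since otherwise it would be finitely generated and equal to a term of the chain.

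Let $\Delta\subset\Gamma$ be finitely generated and let $g\in\PGL_2^+(\mathbb Q)$. The group $g\Delta g^{-1}\cap L$ has finite index in $g\Delta g^{-1}$. It is therefore finitely generated of infinite covolume, so it is on the list. Hence $g$ conjugates a finite index subgroup of $\Delta$ into $\Gamma$. This argument gives no bound on the index that is uniform in $\Delta$.
\end{ex}

\section{A tower of Schreier graphs}

In this section we define a family of right actions of $F$. Fix an even integer $N\ge8$, and put
$$
q=N-1,\qquad Q=\mathbb Z/q,\qquad X_0=\{o\},\qquad X_r=(\mathbb Z/N)\times Q^{r-1}\quad(r\ge1).
$$
Elements of $X_r$ have \emph{level} $r$. Let $X$ be the union of all $X_r$, and let $X_{\le r}$ be the set of elements of level at most $r$. Deleting the last coordinate gives a map $\pi:X_{r+1}\to X_r$. We order $\mathbb Z/N$ and $Q$ arbitrarily and order each $X_r$ lexicographically, so that $\pi$ is weakly increasing.

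Let $p_+=0$ and $p_-=N/2$ in $\mathbb Z/N$, and fix bijections $\iota_\pm:(\mathbb Z/N)\setminus\{p_\mp\}\to Q$. Set
$$
o\cdot a^{\pm1}=(p_\pm),\qquad (x_1,\dots,x_r)\cdot a^{\pm1}=(p_\pm,\iota_\pm(x_1),x_2,\dots,x_r)\quad\text{if }x_1\neq p_\mp .
$$
These formulas map the complement of $\{x_1=p_\mp\}$ in $X$ bijectively onto $\{x_1=p_\pm\}$. So together they define one permutation $a$ of $X$.

The action of $b$ depends on a choice of \emph{labels} $c(x)\in Q$ for $x\neq o$. Set $o\cdot b=o$ and $(x_1)\cdot b=(x_1+1)$. For $r\ge1$, write $X_{r+1}=X_r\times Q$ and set
$$
(x,t)\cdot b=(x\cdot b,\ t+c(x)).
$$

We regard $X$ as a Schreier graph. Its $a$-edges join consecutive levels, and each vertex has at most one edge going down. The $b$-edge from $x$ to $x\cdot b$ is denoted by $e_x$. The graph induced on $X_{\le r}$ depends only on the labels of level less than $r$.

A \emph{path} consists of an initial vertex and a reduced word, read from left to right. Its \emph{top} and \emph{bottom} are the largest and smallest levels that it visits.

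\begin{lemma}\label{tower}
The following hold for every choice of labels.
\begin{enumerate}[label=(\arabic*)]
\item The map $\pi$ sends a path with bottom at least $1$ to a path with the same word.
\item Let $P$ be a path from $x$ to $x'$ with bottom at least $1$. Let $\sigma(P)\in Q$ be the sum of $\pm c(z)$ over its traversals of edges $e_z$, with sign given by the direction. Then for each $t\in Q$, the path $P$ lifts to a path from $(x,t)$ to $(x',t+\sigma(P))$.
\item The stabilizer $\Gamma$ of $o$ contains $b$ and is commensurated by $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are read off from the formulas, one edge at a time.

For (3), consider the tree with vertex set $X$ and edges $\{x,\pi x\}$. Let $s$ be one of $a^{\pm1},b^{\pm1}$, and let $x\ne o$. If $x\cdot s\neq o$, then $\pi(x\cdot s)=(\pi x)\cdot s$ by (1). If $x\cdot s=o$, then $\pi x=o$ and $o\cdot s\in X_1$. So $F$ acts by automorphisms of this tree. The level is the distance from $o$, and hence $\Gamma$ preserves each finite set $X_r$. Therefore $\Gamma\cap g^{-1}\Gamma g$, which is the stabilizer of $o\cdot g$ in $\Gamma$, has finite index in $\Gamma$ for every $g\in F$.
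\end{proof}

\begin{defn}
We distinguish the following kinds of paths.
\begin{itemize}
\item An \emph{excursion} starts with an upward step from some level $m$ and ends at its first return to level $m$. Its \emph{height} is its top minus $m$.
\item A \emph{plateau} is a path, possibly trivial, whose two endpoints lie at its bottom level.
\item A \emph{cycle} is a nontrivial closed path with no repeated vertex except its endpoints. A \emph{circuit} is a cycle up to change of initial vertex, with the orientation retained.
\end{itemize}
\end{defn}

The word of a cycle is cyclically reduced, so the last definition makes sense. Every nontrivial closed path contains a cycle, namely a shortest nontrivial closed subpath.

Consider a circuit, or a closed path at $o$, with top $r\ge1$. It traverses a $b$-edge of level $r$, since an upward step followed at once by a downward step would not be reduced. Its \emph{key} is the largest $x\in X_r$ such that it traverses $e_x$ in some direction. A circuit traverses this edge exactly once.

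\section{Weights of paths and circuits}

Fix $y\ge1$ and put $Y=128y^2$. The \emph{weight} of a reduced word $w$, and of any path with this word, is
$$
\wt(w)=y^{|w|_a}\,8^{-|w|_b}.
$$
The weight of a set of paths is the sum of the weights of its members. For $h\ge1$, let $E_h$ be the weight of the excursions of height $h$ from $o$, and let $Z_h$ be the weight of the closed paths at $o$ with top $h$. Both depend only on the labels of level less than $h$. By Lemma \ref{tower}(1), the excursions of height $h$ from any given vertex have weight at most $E_h$.

\begin{lemma}\label{paths}
Let $r\ge1$ and suppose that $E_1+\dots+E_r\le1/4$. Let $x\in X_{\le r}$.
\begin{enumerate}[label=(\arabic*)]
\item The plateaus from $x$ inside $X_{\le r}$ have weight at most $2$.
\item The paths from $x$ inside $X_{\le r}$ have weight at most $Y^r$.
\item For $1\le h\le r$ we have $Z_h\le4E_h$ and $E_{h+1}\le4y^2Z_h$.
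\end{enumerate}
\end{lemma}

\begin{proof}
A plateau is a concatenation of $b$-steps and excursions. The possible pieces from a given vertex have weight at most $\frac14+\frac14$. Summing a geometric series gives (1).

For (2), cut a path at its first visit to each level on the way down to its bottom, and then at its last visit to each level on the way up to its endpoint. It becomes a plateau followed by $i$ downward steps and $j$ upward steps, each followed by a plateau, where $0\le i,j\le r$. A step and the plateau after it contribute at most $4y$. So the total is at most
$$
2\Big(\sum_{i=0}^r(4y)^i\Big)^2\le8(4y)^{2r}\le Y^r.
$$

For (3), a closed path at $o$ with top $h$ is an excursion of height $h$ between two plateaus. An excursion from $o$ of height $h+1$ has a word $a^{\pm1}\gamma a^{\pm1}$, and its middle part projects to a closed path at $o$ with word $\gamma$ and top $h$.
\end{proof}

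We will bound the weight of paths containing prescribed kinds of subpaths by cutting out these subpaths and applying Lemma \ref{paths}(2) to each remaining piece. The next lemma lets us change the base point of a circuit at the cost of a square root.

\begin{lemma}\label{sqrt}
Keep the assumptions of Lemma \ref{paths}. For each $x'\in X_{\le r}$, let $\mathcal C(x')$ be a set of circuits inside $X_{\le r}$ that pass through both $x$ and $x'$. If $\wt\mathcal C(x')\le B$ for all $x'$, then
$$
\sum_{x'}\wt\mathcal C(x')\le B^{1/2}Y^r.
$$
\end{lemma}

\begin{proof}
Let $g(x')$ be the weight of the paths from $x$ to $x'$ inside $X_{\le r}$. Reversing a path preserves its weight. Cutting a circuit at $x$ and $x'$ therefore gives $\wt\mathcal C(x')\le g(x')^2$; when $x'=x$, one of the two pieces is trivial. Hence $\wt\mathcal C(x')\le B^{1/2}g(x')$. Now sum over $x'$ and use Lemma \ref{paths}(2).
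\end{proof}

\begin{cor}\label{tall}
Keep the assumptions of Lemma \ref{paths}, and let $1\le h_0\le r$. The circuits through $x$ with top $r$ and bottom at most $r-h_0$ have weight at most
$$
2Y^r\max_{h_0\le h\le r}E_h^{1/2}.
$$
\end{cor}

\begin{proof}
Let $\mathcal C(x')$ consist of those of the circuits in question that have $x'$ as a lowest vertex. Suppose that $x'$ has level $m\le r-h_0$. Start these circuits at $x'$ and apply $\pi^m$. This gives distinct closed paths at $o$ with top $r-m$, so $\wt\mathcal C(x')\le Z_{r-m}\le4E_{r-m}$. Now apply Lemma \ref{sqrt}.
\end{proof}

We now introduce the quantities to be controlled along the tower. Put
$$
\theta=Y^{-100},\qquad\kappa=\theta^8.
$$
For a circuit $C$ with bottom $m$, let $\omega(C)=\kappa^{-m}\wt(C)$. For $r\ge1$, set
$$
U_r=\max_{x\in X_r}\ \sum_{\substack{C\text{ has top }r\\ C\text{ has key }x}}\omega(C),
\qquad
V_r=\max_{x\in X_{\le r}}\ \sum_{\substack{C\text{ has top }r\\ x\in C}}\omega(C).
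$$
A circuit passes through its key, so $U_r\le V_r$.

\begin{defn}
The labels of level less than $r$ \emph{satisfy condition $(\mathrm H_r)$} if
$$
E_j\le\theta^j,\qquad U_j\le4^{-j},\qquad V_j\le2^{-j}\qquad\text{for }1\le j\le r.
$$
\end{defn}

Condition $(\mathrm H_r)$ implies the assumption of Lemma \ref{paths}. Since $\sum_jV_j\le1$, it also implies that, for every vertex $x$ and every $n\ge1$,
\begin{equation}\label{cycles}
\wt\{\text{cycles at }x\text{ with all levels in }[n,r]\}\le\kappa^n.
\end{equation}

The next proposition disposes of the closed paths on which a random lift may have no effect.

\begin{prop}\label{repeat}
Assume $(\mathrm H_r)$.
\begin{enumerate}[label=(\arabic*)]
\item The closed paths at $o$ with top $r$ that traverse some $b$-edge of level $r$ more than once have weight at most $2Y^{3r}\theta^{3r/2}$.
\item Let $n\ge1$ and $z\in X_{\le r}$. Consider the nontrivial closed paths at $z$ that have a cyclically reduced word, have all levels in $[n,r]$, and are not cycles. They have weight at most $2Y^{3r}\kappa^{3n/2}$.
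\end{enumerate}
\end{prop}

\begin{proof}
(1) Such a path visits some vertex of level $r$ twice. Put $m=\lceil r/4\rceil$. Suppose first that the path stays at levels $\ge m$ between the two visits. Then it contains a cycle with levels in $[m,r]$. By \eqref{cycles}, these paths have weight at most $Y^{2r}\kappa^m\le Y^{2r}\theta^{2r}$.

Otherwise the path visits level $m-1$ before, between and after the two visits. It then contains two non-overlapping excursions of height $r-m+1\ge3r/4$. These paths have weight at most $Y^{3r}\theta^{3r/2}$.

(2) Regard such a path as parametrized by a circle. It has a repeated vertex, so it splits into two nontrivial closed paths. Hence it contains cycles $C_1$ and $C_2$ occupying non-overlapping arcs of the circle.

If the initial point is interior to neither arc, the path has the form $PC_1P'C_2P''$, after renumbering if necessary. By \eqref{cycles}, these paths have weight at most $Y^{3r}\kappa^{2n}$.

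Otherwise we may assume that the initial point is interior to the arc of $C_1$. Let $x'$ be the initial vertex of $C_1$. The path has the form
$$
C_1''\,(PC_2P')\,C_1',
$$
where $C_1=C_1'C_1''$ and $C_1''$ runs from $z$ to $x'$. The two outer pieces are determined by $x'$ and a circuit through $z$ and $x'$ with levels in $[n,r]$. By Lemma \ref{sqrt} with $B=\kappa^n$, they contribute at most $\kappa^{n/2}Y^r$ in total. For each $x'$, the middle piece contributes at most $Y^{2r}\kappa^n$. So these paths have weight at most $Y^{3r}\kappa^{3n/2}$.
\end{proof}

\section{Main results}

We first show that the labels can be chosen so that $(\mathrm H_r)$ holds for all $r$. The numbers $Y,\theta,\kappa$ depend only on $y$, and $N$ will be taken large in terms of $y$.

\begin{lemma}\label{start}
If $N$ is large enough, then $(\mathrm H_{500})$ holds for every choice of labels.
\end{lemma}

\begin{proof}
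An excursion of height $1$ from $o$ has a word $a^{\pm1}b^ja^{\pm1}$, where $j$ is a nonzero multiple of $N/2$. Its last letter is determined by the others. Hence $E_1\le8y^2\,8^{-N/2}$. By Lemma \ref{paths}(3) and induction, each of $E_1,\dots,E_{500}$ tends to $0$ as $N\to\infty$, uniformly in the labels.

Let $1\le r\le500$. A circuit whose top and bottom both equal $r$ is an orbit of $b$, traversed in one of two directions, and has length at least $N$. The other circuits with top $r$ through a given vertex are bounded by Corollary \ref{tall}. Thus
$$
U_r\le V_r\le\kappa^{-500}\Big(2\cdot8^{-N}+2Y^{500}\max_{h\le500}E_h^{1/2}\Big),
$$
which also tends to $0$ uniformly.
\end{proof}

From now on we fix $N$ so large that Lemma \ref{start} applies and
\begin{equation}\label{large}
q\ge256y^2/\theta,\qquad q\ge24(\log N)/\kappa.
\end{equation}

\begin{prop}\label{step}
Let $r\ge500$, and suppose that the labels of level less than $r$ satisfy $(\mathrm H_r)$. Then the labels of level $r$ can be chosen so that $(\mathrm H_{r+1})$ holds.
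\end{prop}

\begin{proof}
\emph{Step 1: the random choice.} For $x\in X_r$, let $\mathcal C_x$ be the set of circuits with top $r$, key $x$ and bottom at least $1$. These sets do not depend on the labels of level $r$.

We choose the labels $c(x)$, $x\in X_r$, in increasing order of $x$. For $C\in\mathcal C_x$, the element $\sigma(C)$ equals $\pm c(x)$ plus terms that have already been chosen. So it vanishes for exactly one value of $c(x)$. Let $u_x(t)$ be the sum of $\omega(C)$ over those $C\in\mathcal C_x$ for which this value is $t$. Then $\sum_tu_x(t)\le U_r\le4^{-r}$. Hence at least $q/2$ values of $t$ satisfy
\begin{equation}\label{cap}
u_x(t)\le M:=2\cdot4^{-r}/q.
\end{equation}
We choose $c(x)$ uniformly at random among these values.

\emph{Step 2: excursions.} An excursion from $o$ of height $r+1$ is determined by its first and last letters and by the closed path $\gamma$ at $o$, with top $r$, to which its middle part projects. The two letters prescribe the endpoints in $X_1$ of the lift of $\gamma$.

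Let $x$ be the key of $\gamma$, and suppose that $\gamma$ traverses $e_x$ only once. Lift the part of $\gamma$ before this edge forwards from the prescribed initial point, and lift the part after it backwards from the prescribed endpoint. Whether these lifts exist, and where they end, depends only on labels chosen before $c(x)$. At most one value of $c(x)$ joins them by a lift of $e_x$. So, for each of the four choices of letters, the excursion exists with probability at most $2/q$.

The expected weight of the excursions obtained in this way is therefore at most
$$
4y^2Z_r\cdot2/q\le32y^2\theta^r/q.
$$
By Markov's inequality and \eqref{large}, their weight is at most $\theta^{r+1}/2$ with probability at least $3/4$.

By Proposition \ref{repeat}(1), the remaining excursions have weight at most $8y^2Y^{3r}\theta^{3r/2}\le\theta^{r+1}/2$, whatever the labels are. Thus, with probability at least $3/4$,
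\begin{equation}\label{Ebound}
E_{r+1}\le\theta^{r+1}.
\end{equation}

\emph{Step 3: a bound at every vertex.} For $z\in X_{\le r}$ and $x\in X_r$, put
$$
v_{z,x}=\sum_{C\in\mathcal C_x,\ z\in C}\omega(C),\qquad
S_{z,x}=\sum_{C\in\mathcal C_x,\ z\in C,\ \sigma(C)=0}\omega(C),\qquad
S_z=\sum_{x\in X_r}S_{z,x}.
$$
The numbers $v_{z,x}$ are not random, and $\sum_xv_{z,x}\le V_r\le2^{-r}$. The variable $S_{z,x}$ is determined once $c(x)$ has been chosen, and it lies in $[0,M]$ by \eqref{cap}. Its conditional expectation given the earlier labels is at most $2v_{z,x}/q$.

Since $e^u\le1+2u$ on $[0,1]$, taking conditional expectations one label at a time gives
$$
\mathbb E\exp(S_z/M)\le\exp\big(4\cdot2^{-r}/(qM)\big).
$$
So the probability that $S_z>4\cdot2^{-r}/q+M(r+1)\log N$ is at most $N^{-r-1}$. There are at most $2N^r$ vertices $z$, and $r+1\le2^r$. Hence, with probability at least $3/4$,
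\begin{equation}\label{Sbound}
S_z\le6\cdot2^{-r}(\log N)/q\qquad\text{for all }z\in X_{\le r}.
\end{equation}

We fix labels of level $r$ for which both \eqref{Ebound} and \eqref{Sbound} hold. It remains to bound $U_{r+1}$ and $V_{r+1}$. Call a circuit with top $r+1$ \emph{regular} if its bottom exceeds $r/50$ and $\pi$ is injective on its vertices.

\emph{Step 4: regular circuits.} A regular circuit $\widetilde C$ projects to a circuit $C$ with top $r$ and bottom at least $1$. We have $\sigma(C)=0$ by Lemma \ref{tower}(2), and $\omega(\widetilde C)=\omega(C)/\kappa$. Since $\pi$ is weakly increasing, it maps the key of $\widetilde C$ to the key of $C$. Moreover, $\widetilde C$ is determined by $C$ and any one vertex of $\widetilde C$.

By \eqref{cap}, \eqref{Sbound} and \eqref{large}, the contributions of the regular circuits to $U_{r+1}$ and to $V_{r+1}$ are therefore at most
$$
M/\kappa\le\tfrac12\,4^{-r-1}\qquad\text{and}\qquad\max_zS_z/\kappa\le\tfrac12\,2^{-r-1},
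$$
respectively.

\emph{Step 5: the other circuits.} Fix $\tilde z\in X_{\le r+1}$, and consider the circuits through $\tilde z$ with top $r+1$ that are not regular.

By \eqref{Ebound}, Corollary \ref{tall} applies with $r+1$ in place of $r$. So the sum of $\omega$ over the circuits with bottom at most $r/50$ is at most
$$
\kappa^{-r/50}\cdot2Y^{r+1}\theta^{49r/100}=2Y^{r+1-33r}\le2Y^{-2r}.
$$

Now take such a circuit with bottom $m>r/50$, and start it at $\tilde z$. It projects to one of the closed paths at $\pi\tilde z$ in Proposition \ref{repeat}(2), with $n=m-1$, and it is determined by this projection. So the sum of $\omega$ over these circuits is at most
$$
\sum_{m>r/50}2Y^{3r}\kappa^{3(m-1)/2-m}=\sum_{m>r/50}2Y^{3r+1200-400m}\le4Y^{1200-5r}\le4Y^{-2r}.
$$

The total is at most $6Y^{-2r}\le\frac12\,4^{-r-1}$. A circuit passes through its key, so this bounds the contribution to both $U_{r+1}$ and $V_{r+1}$. Together with Step 4, it gives $U_{r+1}\le4^{-r-1}$ and $V_{r+1}\le2^{-r-1}$.
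\end{proof}

\begin{thm}\label{sparse}
For every $\varepsilon>0$ there is a subgroup $\Gamma\subset F$, commensurated by $F$, such that $b\in\Gamma$ and
$$
|\gamma|_a\le\varepsilon|\gamma|_b\qquad\text{for all }\gamma\in\Gamma.
$$
\end{thm}

\begin{proof}
Take $y=8^{1/\varepsilon}$. By Lemma \ref{start} and Proposition \ref{step}, there is a choice of all labels satisfying $(\mathrm H_r)$ for every $r$. Let $\Gamma$ be the stabilizer of $o$. It contains $b$ and is commensurated by $F$, by Lemma \ref{tower}(3).

The elements of $\Gamma$ are the words of the plateaus from $o$. Letting $r\to\infty$ in Lemma \ref{paths}(1) gives $\sum_{\gamma\in\Gamma}\wt(\gamma)\le2$. The identity has weight $1$, so $\wt(\gamma)\le1$ for every $\gamma\in\Gamma$. This means that $8^{|\gamma|_a/\varepsilon}\le8^{|\gamma|_b}$.
\end{proof}

\begin{cor}\label{cor_main}
Let $(A,B)\in G^2$ be sparsely discrete, and suppose that $\langle A,B\rangle$ is dense in $G$. Then $B$ lies in a discrete Zariski dense subgroup of infinite covolume whose commensurator contains $\langle A,B\rangle$.
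\end{cor}

\begin{proof}
Take $\varepsilon$ as in the definition of sparse discreteness, and let $\Gamma$ be given by Theorem \ref{sparse}. It contains no nontrivial power of $a$, so it has infinite index in $F$. Apply Proposition \ref{reduction} to $\rho(w)=w(A,B)$.
\end{proof}

We finish with what we can prove towards Conjecture \ref{conj}. The following is an analogue for reduced words of the theorem of Fayad and Krikorian \cite{fk}.

\begin{prop}\label{generic}
Fix $\lambda>1$. For almost every $\phi$ there is $n_0$ such that
$$
\|w(R_\phi,H_\lambda)\|\ge\lambda^{n/2}
$$
whenever $n=|w|_b\ge n_0$ and $|w|_a\le\sqrt n/\log n$.
\end{prop}

\begin{proof}
We may assume that $k=|w|_a\ge1$. Write $w=b^{m_0}a^{j_1}b^{m_1}\cdots a^{j_t}b^{m_t}$, where all $j_i$ are nonzero and $m_i\ne0$ for $0<i<t$. Let $s_i$ be the sign of $j_i$.

Put $z=e^{i\phi}$. The vectors $v_\pm=(1,\mp i)/\sqrt2$ are orthonormal eigenvectors of $R_\phi$ with eigenvalues $z^{\pm1}$. In this basis, $H_\lambda^m$ has diagonal entries $(\lambda^m+\lambda^{-m})/2$ and off-diagonal entries $(\lambda^m-\lambda^{-m})/2$.

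The function $f(z)=\langle w(R_\phi,H_\lambda)v_{s_t},v_{s_1}\rangle$ is a Laurent polynomial with exponents in $[-k,k]$. Its coefficient of $z^k$ is a product of one entry of each $H_\lambda^{m_i}$, and for $i=0$ and $i=t$ this entry is diagonal. So the coefficient has modulus at least $c^{k+1}\lambda^n$, where $c=(1-\lambda^{-2})/2$.

Let $\eta=\lambda^{-n/(8k)}$. If $z$ is at distance at least $\eta$ from each of the $2k$ roots of $z^kf(z)$, then
$$
|f(z)|\ge c^{k+1}\lambda^n\eta^{2k}=c^{k+1}\lambda^{3n/4},
$$
which is at least $\lambda^{n/2}$ for large $n$. The excluded set of $\phi\in[0,2\pi]$ has measure
$$
O(k\eta)=O\big(\sqrt n\,\lambda^{-\sqrt n(\log n)/8}\big).
$$
For given $n$ and $k$ there are at most $2^k(2n+1)^{k+1}$ words, so for given $n$ there are $e^{O(\sqrt n)}$ words to consider. The measures of the excluded sets thus have a finite sum, and the Borel--Cantelli lemma applies.
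\end{proof}

\begin{rmk}
For almost every $\phi$, no nontrivial word in $R_\phi,H_\lambda$ equals $\pm I$, since the function $f$ above is nonconstant. Suppose that for one such $\phi$ and one $\lambda>1$, the bound $\sqrt n/\log n$ in Proposition \ref{generic} can be replaced by $\varepsilon n$ for some $\varepsilon>0$. Then $(R_\phi,H_\lambda)$ is sparsely discrete, and Corollary \ref{cor_main} answers the Greenberg--Shalom question negatively for $\PSL_2(\mathbb R)$. This replacement is the step that remains unproved.
\end{rmk}

\end{document}
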